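\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm-main}{Main Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Le}{{\rm Le}}
\newcommand{\ig}{{\rm ig}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{{\mathscr P}}
\newcommand{\cS}{{\mathcal S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The stability range of planar flames]{The stability range of planar flames\\ in a combustion model with two free interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
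We consider the planar flame of the thermo-diffusive model with ignition temperature and zero-order reaction, in a periodic strip of width $\ell$. Addona, Brauner, Lorenzi and Zhang proved that it is unstable when $\ell$ is large and the Lewis number $\Le$ is below a critical value $\Le_c$. We decide its nonlinear stability for every ignition temperature, every width and every Lewis number, apart from at most two threshold values. There are an explicit $\Le_c\in[0,1)$ and a number $\Le^*\in(1,+\infty]$ such that the flame and its two interfaces are stable for $\Le_c<\Le<\Le^*$, and unstable for $\Le<\Le_c$ and for $\Le>\Le^*$. Stability holds for all perturbations that are small in the sup-norm.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the Lewis numbers for which a planar flame with stepwise, zero-order kinetics is stable. In a frame moving at unit speed, the temperature $\Theta$ and the concentration $\Phi\ge0$ of the deficient reactant obey
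\begin{equation}\label{model}
\left\{
\begin{array}{l}
\Theta_t=\Delta\Theta+\Theta_x+W,\\[1mm]
\Phi_t=\Le^{-1}\Delta\Phi+\Phi_x-W,
\end{array}
\right.
\qquad W=A\chi_{\{\Theta>\theta_i,\ \Phi>0\}},
\end{equation}
for $t>0$ and $(x,y)\in S=\R\times\T$, where $\T=\R/\ell\Z$. The parameters are the Lewis number $\Le>0$, the ignition temperature $\theta_i\in(0,1)$ and the width $\ell>0$. We use the normalization $A=1/R$, where $R>0$ solves $\theta_iR=1-e^{-R}$. The reaction zone lies between two free boundaries: the \emph{ignition interface}, where $\Theta=\theta_i$, and the \emph{trailing interface}, behind which $\Phi=0$.

The planar flame is the stationary solution $U^{(0)}=(\Theta^{(0)},\Phi^{(0)})$ which equals $(1,0)$ for $x\le0$ and is given by
\begin{equation}\label{wave}
U^{(0)}(x)=
\begin{cases}
\Big(1+\dfrac{1-x-e^{-x}}{R},\ \dfrac xR-\dfrac{1-e^{-\Le\,x}}{\Le\,R}\Big), & 0\le x\le R,\\[3mm]
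\Big(\theta_ie^{R-x},\ 1-\dfrac{e^{\Le\,R}-1}{\Le\,R}\,e^{-\Le\,x}\Big), & x\ge R.
\end{cases}
\end{equation}

Brailovsky, Gordon, Kagan and Sivashinsky \cite{BGKS} carried out a normal mode analysis of flames with stepwise kinetics. They described cellular instabilities at small Lewis numbers and pulsating ones at large Lewis numbers. The zero-order model in a strip was studied by Brauner, Gordon and Zhang \cite{BGZ}. The closest work to ours is that of Addona, Brauner, Lorenzi and Zhang \cite{ABLZ} (see also the survey \cite{BL}). They proved that, for $\ell$ sufficiently large, there is $\Le_c\in(0,1)$ such that the flame and both interfaces are nonlinearly unstable when $0<\Le<\Le_c$. Their theorem does not cover $\Le>\Le_c$ or narrow strips. For the \emph{first-order} model, which has a single interface, Brauner, Lorenzi and Zhang \cite{BLZ} proved orbital stability, instability and Hopf bifurcation in one dimension and for very large $\Le$. We know of no earlier nonlinear stability theorem for system \eqref{model}.

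To state the result, set $\mu=1/\Le$, $\beta=e^R-1$ and $\kappa_k=4\pi^2k^2/\ell^2$ for $k\in\Z$. For $\Re\lambda\ge0$ and $\kappa\ge0$, let $a$ and $b$ be the roots with nonnegative real part of
\begin{equation}\label{ab}
a^2+a=\lambda+\kappa,\qquad \mu b^2+b=\lambda+\mu\kappa,
\end{equation}
and put
\begin{equation}\label{E}
E(\lambda,\kappa)=2\beta a-1+e^{-R(a+b)}.
\end{equation}
Up to the factor $e^{-R}$, $E(\cdot,\kappa_k)$ is the reduced dispersion relation of \cite[Section 6.1]{ABLZ}. Next, let
\[
B(a)=-a-R^{-1}\log(1-2\beta a),\qquad 0\le a<(2\beta)^{-1}.
\]
We shall see that the equation $B(a)=\sqrt{a^2+a}$ has exactly one positive root $a_0$. Let $a_1>0$ solve $a_1^2+a_1=\kappa_1$, and define
\begin{equation}\label{Lec}
\ell_0=\frac{2\pi}{\sqrt{a_0^2+a_0}},\qquad
\Le_c=
\begin{cases}
\dfrac{\kappa_1}{B(a_1)}-B(a_1), & \ell>\ell_0,\\[2mm]
0, & \ell\le\ell_0.
\end{cases}
\end{equation}
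For $\ell>\ell_0$ this is the critical number of \cite{ABLZ}, and it lies in $(0,1)$.

Solutions $U=(\Theta,\Phi)$ are understood in the mild sense of Subsection \ref{sub-sol}. They exist globally for all bounded continuous data with $\Phi(0,\cdot)\ge0$. We measure the distance of their interfaces from those of $U^{(0)}(\cdot-\xi)$ by
\begin{align*}
d_\ig(t,\xi)&=\inf\{h>0:\ \Theta(t,\cdot)>\theta_i\text{ for }x<R+\xi-h,\ \ \Theta(t,\cdot)<\theta_i\text{ for }x>R+\xi+h\},\\
d_\tr(t,\xi)&=\inf\{h>0:\ \Phi(t,\cdot)=0\text{ for }x<\xi-h,\ \ \Phi(t,\cdot)>0\text{ for }x>\xi+h\}.
\end{align*}

\begin{thm-main}
For every $\theta_i\in(0,1)$ and $\ell>0$ there exists $\Le^*\in(1,+\infty]$ with the following properties.
\begin{enumerate}[\rm (A)]
\item Let $\Le_c<\Le<\Le^*$. There are $\eps_*,C>0$ such that, for every solution with $\eps:=\|U(0)-U^{(0)}\|_\infty\le\eps_*$, there is a Lipschitz function $\xi$ with $\xi(0)=0$, $|\xi'|\le C\eps$ and
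\begin{equation}\label{main-est}
\begin{aligned}
\|U(t)-U^{(0)}(\cdot-\xi(t))\|_\infty&\le C\eps,&& t\ge0,\\
d_\ig(t,\xi(t))+d_\tr(t,\xi(t))&\le C\eps,&& t\ge1.
\end{aligned}
\end{equation}
If $U(0)-U^{(0)}$ vanishes as $|x|\to+\infty$, both left-hand sides tend to $0$ as $t\to+\infty$.

If $U(0)-U^{(0)}$ decays exponentially as $x\to+\infty$, then $\xi(t)$ has a limit $\xi_\infty$. In this case $d_\ig(t,\xi_\infty)$, $d_\tr(t,\xi_\infty)$ and the sup-norm of $U(t)-U^{(0)}(\cdot-\xi_\infty)$ on any half-strip $\{x\ge x_0\}$ decay exponentially in time.

\item Let $0<\Le<\Le_c$ or $\Le>\Le^*$. There are $\varphi\in C_c^\infty(S)$ and $c,C>0$ such that, for all small $\eps>0$ and every solution with $U(0)=(\Theta^{(0)}+\eps\varphi,\Phi^{(0)})$, each of the quantities
\[
\inf_{\xi\in\R}\|U(t)-U^{(0)}(\cdot-\xi)\|_\infty,\qquad d_\ig(t,0),\qquad d_\tr(t,0)
\]
exceeds $c$ at some time $t\le C|\log\eps|$.

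\item $\Le^*$ is the smallest $\Le>1$ for which $E(i\omega,\kappa_k)=0$ for some $\omega>0$ and $k\in\Z$, and $\Le^*=+\infty$ if there is none. For every $\ell$, we have $\Le^*=+\infty$ if $\theta_i\le0.8$, $\Le^*<13$ if $\theta_i\ge0.93$, and $\Le^*\to1$ as $\theta_i\to1$.
\end{enumerate}
\end{thm-main}

Thus the range of cellular instability found in \cite{ABLZ} is sharp, and $\ell_0$ is the exact width above which it is nonempty. For the parameters $\theta_i=0.75$, $\ell=100$ of the simulations in \cite{ABLZ}, the flame is stable for \emph{every} $\Le>\Le_c\simeq0.5641$. The two threshold values $\Le=\Le_c$ and $\Le=\Le^*$, at which the linearization has additional neutral modes, are not decided here.

The proof has two independent parts. The first locates all the zeros of $E$ in the right half-plane. Its main point is that, for $\Le>1$, stability cannot be regained once it has been lost (Lemma \ref{crossing}). The second part is a principle of linearized stability. In \cite{ABLZ} the interfaces are flattened, which leads to a fully nonlinear problem in $C^{2+\alpha}$. We leave them in place and treat the trailing interface as the free boundary of an obstacle problem. This requires no regularity of the interfaces and no compatibility conditions. No result of \cite{ABLZ} is used.

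Several ingredients are borrowed. The quadratic barrier in Lemma \ref{obstacle} is Caffarelli's nondegeneracy argument \cite{C}. That an obstacle problem linearizes to a Dirichlet problem is well known, and linear bounds for the displacement of the contact set in the elliptic case are in \cite{BlLe,SS}. Exponential weights go back to Sattinger \cite{S}, and they are combined with unweighted norms for combustion fronts in \cite{GLS}. The passage from linear to nonlinear instability follows the scheme of \cite[Theorem 5.1.5]{H}.

Section \ref{sect-2} fixes the notation and the notion of solution. In Section \ref{sect-3} the linearized problem is reduced to a renewal equation for the ignition interface. Section \ref{sect-4} contains the linear estimates and a lemma on the trailing interface. In Section \ref{sect-5} we show that the linear problem approximates the nonlinear one. Section \ref{sect-6} analyzes the dispersion relation and completes the proof.

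\section{Notation, functional spaces and preliminaries}\label{sect-2}

\subsection{Notation and norms}
Positive constants $C,c$ may change from line to line. They depend only on $\theta_i$, $\ell$, $\Le$ and on the parameters shown as subscripts. For pairs we put $|(u,v)|=\max\{|u|,|v|\}$. We fix $\nu=\frac12\min\{1,\Le\}$ and, besides the sup-norm on $S$, we use
\[
\|\phi\|_\nu=\sup_Se^{\nu x}|\phi|,\qquad
\|\phi\|_*=\sup_S\frac{|\phi|}{1+e^{-\nu x}},\qquad
\|\phi\|_1=\sup_{y\in\T}\int_\R|\phi(x,y)|\,dx .
\]
Note that $\|\phi\|_*\le\min\{\|\phi\|_\infty,\|\phi\|_\nu\}$. For a measure $\phi(y)\delta_{x_0}$ carried by the line $x=x_0$, we set $\|\phi\delta_{x_0}\|_1=\|\phi\|_\infty$. The $\frac12$-H\"older seminorm on $S$ is denoted by $[\phi]$. Convolution on $\T$ is denoted by $\star$, and convolution on $\R_+\times\T$ by $*$.

\subsection{Heat kernels}
For $d\in\{1,\mu\}$ let $\PP_d=D_t-d\Delta-D_x$. The associated semigroup $G_d(t)$ has kernel $g_d(t,x-x')\vartheta_d(t,y-y')$, where
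\[
g_d(t,x)=(4\pi dt)^{-1/2}e^{-(x+t)^2/(4dt)}
\]
and $\vartheta_d$ is the heat kernel of $dD_{yy}$ on $\T$. On pairs we write $G(t)=(G_1(t),G_\mu(t))$. The operators $G_d(t)$ are contractions for $\|\cdot\|_\infty$ and $\|\cdot\|_*$, and $\|G_d(t)Z\|_\infty\le Ct^{-1/2}\|Z\|_1$ for all $t>0$.

Let $H(t)$ be the Dirichlet semigroup of $\PP_\mu$ on $\{x>0\}$, with functions extended by zero to $\{x\le0\}$. Its kernel is obtained on replacing $g_\mu(t,x-x')$ by
\[
g^D(t,x,x')=g_\mu(t,x-x')\big(1-e^{-xx'/(\mu t)}\big),\qquad x,x'>0 .
\]
The usual Gaussian bounds for these kernels and their derivatives give, for $0<t\le1$ and $\mathcal G\in\{G_1,G_\mu,H\}$,
\begin{gather}
\|\mathcal G(t)\phi\|_\infty+t^{1/4}[\mathcal G(t)\phi]\le C\min\{\|\phi\|_\infty,\ t^{-1/2}\|\phi\|_1\},\label{K1}\\
|g^D(t,x,x')-g^D(t,x,x'')|\le Ct^{-3/4}|x'-x''|^{1/2},\label{K2}\\
\|\Delta G_1(t)\phi\|_\infty\le C\min\{t^{-1}\|\phi\|_\infty,\ t^{-3/4}[\phi]\}\le Ct^{-7/8}\|\phi\|_\infty^{1/2}[\phi]^{1/2}.\label{K3}
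\end{gather}
Since $e^{\nu x}g_d(t,x)=e^{-\nu(1-d\nu)t}g_d(t,x-2d\nu t)$ and $d\nu\le\frac12$, for all $t>0$ we have
\begin{equation}\label{K4}
\|G_d(t)\phi\|_\nu\le e^{-\nu t/2}\|\phi\|_\nu,\qquad
\|G_d(t)Z\|_\nu\le Ct^{-1/2}e^{-\nu t/2}\|Z\|_1,
\end{equation}
provided that $Z$ is supported in $\{x\le2R\}$. For $t\le1$ the same bounds hold, up to a constant, with $2\nu$ in place of $\nu$. Finally, the flux kernel
\[
J(t,x')=\mu D_xg^D(t,0^+,x')=x't^{-1}g_\mu(t,-x')
\]
satisfies
\begin{equation}\label{K5}
J(t,R)\le Ce^{-\nu t/2},\qquad \int_0^{+\infty}J(t,x')\big(1+e^{\nu t/2-\nu x'}\big)dx'\le C(1+t^{-1/2}).
\end{equation}

\subsection{Solutions}\label{sub-sol}
A \emph{solution} of \eqref{model} is a continuous pair $U=(\Theta,\Phi)$ on $[0,+\infty)\times S$, with $U(0)$ bounded and $\Phi\ge0$, such that
\[
U(t)=G(t)U(0)+\int_0^tG(t-s)\big(W(s),-W(s)\big)ds,
\]
with $W$ as in \eqref{model}. Its derivatives $U_t$, $\nabla U$, $D^2U$ then belong to $L^p_{\rm loc}((0,+\infty)\times S)$ for all $p<+\infty$. They vanish a.e.\ on the level sets of the corresponding component. Hence, whatever the bounded source $W$ is, it vanishes a.e.\ on $\{\Theta=\theta_i\}\cup\{\Phi=0\}$. In particular, a solution for the convention $W=A\chi_{\{\Theta\ge\theta_i,\,\Phi>0\}}$ of \cite{ABLZ} is also a solution in our sense.

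Solutions exist for every bounded continuous datum with $\Phi(0,\cdot)\ge0$. Indeed, replace $W$ by the Lipschitz function $Ah_n(\Theta-\theta_i)h_n(\Phi)$, where $h_n(s)=\min\{1,ns^+\}$. Along a subsequence, the solutions converge locally uniformly and the sources converge weakly$^*$. The limit source equals $A$ on $\{\Theta>\theta_i,\Phi>0\}$ and $0$ on $\{\Theta<\theta_i\}$, and it vanishes a.e.\ on the two level sets by the previous remark. Uniqueness is not needed, since all our statements concern every solution.

We use the maximum principle in the following form. Let $z$ be bounded above, with the above Sobolev regularity in a cylinder. If $z\le0$ on the parabolic boundary and $\PP_dz\le0$ a.e.\ on $\{z>0\}$, then $z\le0$. This holds because $z^+$ is a weak subsolution.

\section{Derivation of the linearized problem}\label{sect-3}

Let $w=(u,v)$ be a perturbation of $U^{(0)}$. Formally, the ignition interface is displaced by $f=u(\cdot,R,\cdot)/\theta_i$, because $\Theta_x^{(0)}(R)=-\theta_i$. This creates the source $Af\delta_R$. At the trailing interface $v$ satisfies a Dirichlet condition, and the flux of $v$ through $x=0$ is released as heat. Any reactant initially present in $\{x<0\}$ burns at once. This motivates the definitions below, which are justified in Section \ref{sect-5}.

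Given $w_0=(u_0,v_0)$ with $\|w_0\|_*<+\infty$ and $f\in L^1_{\rm loc}([0,+\infty);C(\T))$, define $\Lambda(w_0,f)=(u,v)$ by
\begin{align}
v(t)&=H(t)v_0-A\int_0^tH(t-s)\big(f(s)\delta_R\big)ds,\label{lin-v}\\
u(t)&=G_1(t)\big(u_0+v_0\chi_{\{x<0\}}\big)+\int_0^tG_1(t-s)\big(Af(s)\delta_R+m(s)\delta_0\big)ds,\label{lin-u}
\end{align}
where $m=\mu v_x(\cdot,0^+,\cdot)$, that is,
\begin{equation}\label{lin-m}
m(t)=\int_0^{+\infty}J(t,x')\,\vartheta_\mu(t)\star v_0(x',\cdot)\,dx'-A\big((J(\cdot,R)\vartheta_\mu)*f\big)(t).
\end{equation}
Since $v$ is continuous across $x=0$ and $\mu v_x$ jumps there by $m$, we also have
\begin{equation}\label{lin-v2}
v(t)=G_\mu(t)\big(v_0\chi_{\{x>0\}}\big)-\int_0^tG_\mu(t-s)\big(Af(s)\delta_R+m(s)\delta_0\big)ds.
\end{equation}

Let $\theta_if_0$ be the trace at $x=R$ of the first component of $\Lambda(w_0,0)$. Then the trace of $u$ is $\theta_i(f_0+K*f)$, where
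\[
K=\frac A{\theta_i}\Big(g_1(\cdot,0)\vartheta_1-\big(g_1(\cdot,R)\vartheta_1\big)*\big(J(\cdot,R)\vartheta_\mu\big)\Big),\qquad
\|K(t)\|_{L^1(\T)}\le Ct^{-1/2}e^{-\nu t/4}.
\]
The \emph{linearized problem} is the requirement $u(\cdot,R,\cdot)=\theta_if$, that is, the renewal equation
\begin{equation}\label{renewal}
f=f_0+K*f .
\end{equation}
This weakly singular Volterra equation has a unique solution $f$, and we put $\cS(t)w_0=\Lambda(w_0,f)(t)$ for $t>0$. Uniqueness and the Duhamel form of \eqref{lin-v}--\eqref{lin-u} give $\cS(t+s)=\cS(t)\cS(s)$. Differentiating the equations for $U^{(0)}$ shows that
\begin{equation}\label{translation}
\Lambda(-U_x^{(0)},1)=-U_x^{(0)}\qquad(\text{with }m=-A).
\end{equation}

For $t\le T$, estimates \eqref{K4}--\eqref{K5} give $\|f_0(t)\|_\infty\le C_T\|w_0\|_*$. Hence
\begin{equation}\label{finite}
\|f(t)\|_\infty+t^{1/2}\|m(t)\|_\infty+\|\cS(t)w_0-G(t)w_0\|_\nu\le C_T\|w_0\|_*,\qquad 0<t\le T.
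\end{equation}
Here we have used \eqref{lin-u}, \eqref{lin-v2} and $\|v_0\chi_{\{x<0\}}\|_\nu\le2\|v_0\|_*$.

To compute the symbol of $K$, let $\Pi=\{\Re\lambda\ge0\}$ and
\[
X=1+2a=\sqrt{1+4\lambda+4\kappa},\qquad Y=1+2\mu b=\sqrt{1+4\mu\lambda+4\mu^2\kappa}.
\]
Write $\widehat K(\lambda,k)=\int_0^{+\infty}\!\int_\T Ke^{-\lambda t-2\pi iky/\ell}\,dy\,dt$. For $x\ge0$ and $\kappa=\kappa_k$, the transforms of
\[
g_1(\cdot,x)\vartheta_1,\qquad g_1(\cdot,-x)\vartheta_1,\qquad g_\mu(\cdot,-x)\vartheta_\mu,\qquad J(\cdot,x)\vartheta_\mu\quad(x>0)
\]
are $e^{-(1+a)x}/X$, $e^{-ax}/X$, $e^{-bx}/Y$ and $e^{-bx}$, respectively. Since $A/\theta_i=e^R/\beta$,
\begin{equation}\label{symbol}
1-\widehat K(\lambda,k)=\frac{E(\lambda,\kappa_k)}{\beta X}.
\end{equation}

We record two facts about the zeros of $E$. First,
\begin{equation}\label{trivial}
E(0,0)=0,\qquad E_\lambda(0,0)=2(\beta-R)>0 .
\end{equation}
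Second, a zero in $\Pi$ satisfies $|1-2\beta a|\le1$, hence $|a|\le1/\beta$. By \eqref{ab}, the zeros in $\Pi$ therefore lie in a bounded set and occur for finitely many $k$ only, uniformly in $\Le$.

We shall distinguish two cases.
\begin{enumerate}
\item[(S)] The only pair $(\lambda,k)\in\Pi\times\Z$ with $E(\lambda,\kappa_k)=0$ is $(0,0)$.
\item[(U)] Some $E(\cdot,\kappa_k)$ has a zero with positive real part. We then denote by $\lambda_*$ the largest real part of all these zeros.
\end{enumerate}

\section{Tools}\label{sect-4}

\subsection{Estimates for the linearized problem}
The Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GrLS} states that, if $K\in L^1(\R_+)$ and $\widehat K\ne1$ in $\Pi$, then $\delta-K$ has a convolution inverse $\delta+\Gamma$ with $\Gamma\in L^1(\R_+)$. We need it on $\R_+\times\T$.

\begin{lemm}\label{PW}
Let $\gamma\in\R$ and $e^{-\gamma t}K\in L^1(\R_+\times\T)$. Assume that $\widehat K(\lambda,k)\neq1$ for $\Re\lambda\ge\gamma$ and $k\in\Z$. Then $\delta-K$ has an inverse $\delta+\Gamma$ with $e^{-\gamma t}\Gamma\in L^1(\R_+\times\T)$.
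\end{lemm}

\begin{proof}
We may take $\gamma=0$. Choose a Fej\'er mean $K_N$ of $K$ in $y$ with $\|K-K_N\|_{L^1}<1$. Then $D=\delta-(K-K_N)$ is inverted by a Neumann series, and $\delta-K=D*(\delta-D^{-1}*K_N)$. The kernel $D^{-1}*K_N$ has finitely many Fourier modes, and the scalar theorem applies to each of them.
\end{proof}

\begin{prop}\label{linear}
\begin{enumerate}[\rm (i)]
\item Under {\rm(S)}, there are $\gamma>0$ and a linear functional $\Xi$ such that
\[
|\Xi(w_0)|\le C\|w_0\|_\nu,\qquad \|\cS(t)w_0+\Xi(w_0)U_x^{(0)}\|_\nu\le Ce^{-\gamma t}\|w_0\|_\nu,\qquad t>0 .
\]
\item Under {\rm(U)}, $\|\cS(t)w_0\|_\infty\le C_\gamma e^{\gamma t}\|w_0\|_\infty$ for every $\gamma>\lambda_*$ and $t>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\|w_0\|_\nu\le1$. By \eqref{K4}--\eqref{K5}, $\|f_0(t)\|_\infty\le Ce^{-\nu t/4}$. Let $I$ be the constant kernel $1/\ell$ on $\R_+\times\T$. Since $\widehat K(0,0)=1$, we have
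\[
(\delta-K)*(\delta+I)=\delta-K',\qquad K'(t,y)=K(t,y)-\frac1\ell\int_t^{+\infty}\!\!\int_\T K .
\]
Moreover $1-\widehat K'=1-\widehat K$ for $k\ne0$, and $1-\widehat K'=(1-\widehat K)(1+1/\lambda)$ for $k=0$. By (S), \eqref{symbol} and \eqref{trivial}, $1-\widehat K'$ has no zero in $\Pi\times\Z$. Since $\widehat K'\to0$ as $|\lambda|+|k|\to+\infty$ in $\{\Re\lambda\ge-\nu/8\}$, it has none in $\{\Re\lambda\ge-\gamma\}\times\Z$ for some $\gamma\in(0,\nu/8)$.

Lemma \ref{PW} yields $f=(\delta+\Gamma)*(f_0+I*f_0)$ with $e^{\gamma t}\Gamma\in L^1$. The function $f_0+I*f_0$ equals a constant up to $O(e^{-\gamma t})$, hence so does $f$. Call the latter constant $\Xi=\Xi(w_0)$. By \eqref{translation},
\[
\cS(\cdot)w_0+\Xi U_x^{(0)}=\Lambda\big(w_0+\Xi U_x^{(0)},f-\Xi\big),
\]
and $\|U_x^{(0)}\|_\nu<+\infty$. By \eqref{lin-m} and \eqref{K5}, the flux associated with the right-hand side is $O((1+t^{-1/2})e^{-\gamma t})$. Formulae \eqref{lin-u}, \eqref{lin-v2} and \eqref{K4} conclude the proof.

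(ii) Let $\|w_0\|_\infty\le1$. Then $\|f_0(t)\|_\infty\le C$ by \eqref{K5}, so $\|f(t)\|_\infty\le C_\gamma e^{\gamma t}$ by Lemma \ref{PW}. Hence $\|m(t)\|_\infty\le C_\gamma(t^{-1/2}+e^{\gamma t})$, and we use \eqref{lin-u} and \eqref{lin-v2} again.
\end{proof}

\begin{lemm}\label{growth}
Assume {\rm(U)} and fix $\tau>0$. There are $w^\sharp=(\varphi,0)$ with $\varphi\in C_c^\infty(S)$, an integer $n\ge0$ and $L>0$ with the following properties. Let $\Omega(t)=(1+t)^ne^{\lambda_*t}$, and let $f^\sharp$ solve \eqref{renewal} for the datum $w^\sharp$. Then $\|\cS(t)w^\sharp\|_\infty\le C\Omega(t)$, and the functions
\begin{gather*}
\phi_1(t)=f^\sharp(t,0),\qquad \phi_2(t)=\phi_1(t+\tau)-\phi_1(t),\\
\phi_3(t)=A\int_0^t\big(G_\mu(t-s)(f^\sharp(s)\delta_R)\big)(0,0)\,ds
\end{gather*}
satisfy $\max_{[t,t+L]}|\phi_j|\ge c\,\Omega(t)$ for all large $t$ and $j=1,2,3$.
\end{lemm}

\begin{proof}
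Choose $\lambda_0$ and $k$ with $E(\lambda_0,\kappa_k)=0$ and $\Re\lambda_0=\lambda_*$. Take $\varphi=\varphi_0(x)\cos(2\pi ky/\ell)$, with a real $\varphi_0\in C_c^\infty((R+1,R+2))$. Then $f^\sharp=\phi_1(t)\cos(2\pi ky/\ell)$, and the Laplace transforms of $\phi_1$ and $\phi_3$ are
\[
\widehat\phi_1(\lambda)=\frac{\beta}{\theta_iE(\lambda,\kappa_k)}\int_\R\varphi_0(x)e^{-a(x-R)}dx,\qquad
\widehat\phi_3(\lambda)=\frac{Ae^{-Rb}}{Y}\,\widehat\phi_1(\lambda).
\]
We choose $\varphi_0$ so that the integral is nonzero at $\lambda_0$. Both transforms are $O(e^{-c|\lambda|^{1/2}})$ at infinity in $\Pi$, and they have the same poles with the same orders. Let $n+1$ be the largest order of a pole on the line $\Re\lambda=\lambda_*$. Moving the inversion contour slightly to the left of this line gives
\[
\phi_j(t)=\Omega(t)\big(P_j(t)+o(1)\big),\qquad j=1,3,
\]
where the $P_j$ are nonzero finite sums of exponentials $e^{i\omega t}$ with $\omega\in\R$. The same holds for $j=2$, because $e^{\lambda\tau}\neq1$ when $\Re\lambda=\lambda_*$.

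As $L\to+\infty$, the mean of $|P_j|^2$ over $[t,t+L]$ tends to a positive limit, uniformly in $t$. This gives the lower bounds. The upper bound follows from $|f^\sharp|\le C\Omega$ and \eqref{lin-u}--\eqref{lin-v2}.
\end{proof}

\subsection{Localization of the trailing interface}
Since $\Phi^{(0)}$ vanishes quadratically at $0$, a perturbation of size $V$ can displace the trailing interface by $\sqrt V$. We show that the displacement quickly becomes of order $V$.

\begin{lemm}\label{obstacle}
Let $0<\tau\le1$ and $0<V\le V_0:=A/(4+4\mu)$. Let $\Phi$ be the second component of a solution, and assume that
\[
\PP_\mu\Phi=-A\chi_{\{\Phi>0\}},\qquad|\Phi-\Phi^{(0)}|\le V\qquad\text{in }(0,\tau]\times\{x\le R/2\}.
\]
Then, with $C$ independent of $\tau$ and $V$, we have $\Phi>0$ for $C\sqrt V<x\le R/2$ and $t\le\tau$. Moreover, for $2RV\le t\le\tau$,
\[
\Phi=0\ \text{ if }x<-CV/\sqrt t,\qquad \Phi>0\ \text{ if }CV/\sqrt t<x\le R/2 .
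\]
\end{lemm}

\begin{proof}
The first assertion follows from $\Phi^{(0)}\ge cx^2$ on $[0,R/2]$. Let $v=\Phi-\Phi^{(0)}$. Then $\PP_\mu v=-A(\chi_{\{\Phi>0\}}-\chi_{\{x>0\}})$ is nonpositive where $v>0$ and nonnegative where $v<0$.

\emph{Step 1: a boundary estimate.} Let $z=v$ or $z=-v$, and suppose that $z\le0$ on $[t_0,t]\times\{x=x_0\}$, with $-1\le x_0\le0$. Compare $z$ on $\{x_0<x<R/2\}$ with
\[
V\Big((H(s-t_0)1)(x-x_0)+C\big(1-e^{-(x-x_0)/\mu}\big)\Big).
\]
This function is annihilated by $\PP_\mu$, and it is at least $V$ for $s=t_0$ and for $x=R/2$. We obtain
\begin{equation}\label{bdry}
z(s,x,y)\le CV\frac{x-x_0}{\sqrt{s-t_0}},\qquad t_0<s\le t,\quad x_0\le x\le R/2 .
\end{equation}
With $z=-v$ and $t_0=x_0=0$, this gives $\Phi\ge cx^2-CVx/\sqrt t$ on $[0,R/2]$. The positivity statement follows.

\emph{Step 2: nondegeneracy.} Suppose that $\Phi\le V'$ in $[t-2RV',t]\times\{x\le0\}$, where $0<V'\le V_0$. We claim that
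\begin{equation}\label{nondeg}
\Phi(t,x,y)=0\qquad\text{for }x\le-\sqrt{V'/V_0}.
\end{equation}
Fix such an $x$ and let $\overline\Phi(s,x')=\frac A2(t-s)+V_0(x'-x)^2$. In the cylinder $t-2RV'<s\le t$, $|x'-x|<\sqrt{V'/V_0}\le1$, we have $\PP_\mu\overline\Phi\ge-A$. On its parabolic boundary $\overline\Phi\ge V'$. Where $\Phi>\overline\Phi$ we have $\PP_\mu\Phi=-A$. Hence $\Phi\le\overline\Phi$, and \eqref{nondeg} follows from $\overline\Phi(t,x)=0$.

\emph{Step 3.} Put $t_1=2RV$, and let $h(t)$ be the least $h\ge0$ such that $\Phi(t,\cdot)=0$ in $\{x\le-h\}$. By Step 2, $h(t)\le\sqrt{V/V_0}\le1$ for $t\ge t_1$. Thus $\mathcal K=\sup_{t_1\le t\le\tau}\sqrt t\,h(t)/V$ is finite, and $\sqrt t\,h(t)/V\le C$ for $t_1\le t\le4t_1$.

Let $t\ge4t_1$. We may apply \eqref{bdry} with $z=v$, $t_0=t/4$ and $x_0=-\min\{1,2\mathcal KV/\sqrt t\}$. It gives $\Phi\le V':=\min\{V,C\mathcal KV^2/t\}$ in $[t/2,t]\times\{x\le0\}$. Since $2RV'\le t/2$, Step 2 yields $h(t)\le C\sqrt{\mathcal K}\,V/\sqrt t$. Therefore $\mathcal K\le C+C\sqrt{\mathcal K}$, that is, $\mathcal K\le C$.
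\end{proof}

\section{Linearizing the nonlinear problem \eqref{model}}\label{sect-5}

For a solution $U$ we write $w=(u,v)=U-U^{(0)}$ and $w_0=(u_0,v_0)=w(0)$. We also put
\[
Z^\ig=A\big(\chi_{\{\Theta>\theta_i\}}-\chi_{\{x<R\}}\big),\qquad
Z^\tr=A\big(\chi_{\{\Phi>0\}}-\chi_{\{x>0\}}\big),\qquad
F=R\int_\R Z^\ig\,dx .
\]
When the ignition interface is a graph, $F(t,y)$ is its displacement.

\begin{thm}\label{key}
There are $\tau\in(0,1)$ and $\eps_0,C>0$ with the following property. Let
\[
\|u_0\|_\infty\le\eps_0,\qquad \|u_0\|_*+\|v_0\|_\infty\le\eps\le\eps_0,
\]
and let $f$ solve \eqref{renewal} for the datum $w_0$. Then, for $0<t\le\tau$, we have $W-A\chi_{\{0<x<R\}}=Z^\ig+Z^\tr$ a.e.\ and
\begin{enumerate}[\rm (i)]
\item $\|w(t)-G(t)w_0\|_\infty\le C\eps$;
\item $d_\ig(t,0)\le C\eps$, and $d_\tr(t,0)\le C\eps t^{-1/2}$ if $t\ge C\eps$;
\item $\|w(t)-\cS(t)w_0\|_\infty+\|F(t)-f(t)\|_\infty\le C\eps^{9/8}t^{-1/4}$;
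\item $\|w(t)-\cS(t)w_0\|_\nu\le C\eps^{17/16}t^{-1/4}$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: proof of} (i) \emph{and} (ii). Let $Z=W-A\chi_{\{0<x<R\}}$, so that $\PP_1u=Z$ and $\PP_\mu v=-Z$. Since $|Z|\le A$, we have $|w|\le\eps_0+A\tau$ for $t\le\tau$. If $\eps_0$ and $\tau$ are small, this bound is less than $V_0$ and it forces
\[
\Theta>\theta_i\ \text{ for }x\le R/2,\qquad \Theta<\theta_i\ \text{ for }x\ge3R/2,\qquad \Phi>0\ \text{ for }x\ge R/2 .
\]
At each point, at least one of the conditions $\Theta>\theta_i$ and $\Phi>0$ then holds. Hence $Z=Z^\ig+Z^\tr$. In the rest of this step the constants do not depend on $\tau$.

Let $M$ be the supremum of $|u|$ over $[0,\tau]\times\{|x-R|\le R/2\}$, and let $V$ be the supremum of $|v|$ over $[0,\tau]\times S$. Since $\Theta_x^{(0)}\le-c$ on $[R/2,3R/2]$,
\[
d_\ig(t,0)+\|Z^\ig(t)\|_1\le CM .
\]
Since $vZ^\tr\ge0$, the maximum principle gives $|v(t)|\le G_\mu(t)|v_0|+\int_0^tG_\mu(t-s)|Z^\ig(s)|\,ds$. Thus
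\[
V\le\eps+C\sqrt\tau M .
\]
Put $t_1=2RV$. For $t\le t_1$ we use only $|Z^\tr|\le A$. For $t\ge t_1$, Lemma \ref{obstacle} gives $d_\tr(t,0)+\|Z^\tr(t)\|_1\le CV/\sqrt t$. From \eqref{K1} we get, for $d\in\{1,\mu\}$,
\begin{equation}\label{duh}
\Big\|\int_0^tG_d(t-s)Z(s)ds\Big\|_\infty+t^{1/4}\Big[\int_0^tG_d(t-s)Z(s)ds\Big]\le C(V+\sqrt\tau M).
\end{equation}
Since $|G_1(t)u_0|\le2\eps$ for $x\ge0$, it follows that $M\le C\eps+C\sqrt\tau M$. We now fix $\tau$ so small that the last term is absorbed. Then $M+V\le C\eps$, which proves (i) and (ii).

We also obtain $[v(t)]\le C\eps t^{-1/4}$. The same bound holds for the H\"older seminorm of $u(t)$ on $\{x\ge0\}$, because $|u_0|\le\eps(1+e^{-\nu x})$.

\emph{Step 2: the ignition source.} Let $\tilde f=u(\cdot,R,\cdot)/\theta_i$, so that $|\tilde f|\le C\eps$. The function $Z^\ig$ is supported in $\{|x-R|\le C\eps\}$. In this set, since $\Theta^{(0)}\in C^{1,1}$,
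\[
\Theta-\theta_i=\theta_i(R+\tilde f-x)+O(\eps^{3/2}t^{-1/4}).
\]
Hence
\begin{equation}\label{Ff}
\|F(t)-\tilde f(t)\|_\infty\le C\eps^{3/2}t^{-1/4}.
\end{equation}
Write $Z^\ig-A\tilde f\delta_R=(Z^\ig-AF\delta_R)+A(F-\tilde f)\delta_R$. Using \eqref{K2} for the first term and \eqref{K1} for the second, we get
\begin{equation}\label{ign}
\Big\|\int_0^tH(t-s)\big(Z^\ig(s)-A\tilde f(s)\delta_R\big)ds\Big\|_\infty\le C\eps^{3/2}.
\end{equation}

\emph{Step 3: the concentration.} Let
\[
z(t)=v(t)-H(t)v_0+\int_0^tH(t-s)Z^\ig(s)ds .
\]
By Step 1 and \eqref{K1}, $\|z(t)\|_\infty+t^{1/4}[z(t)]\le C\eps$. We claim that
\begin{equation}\label{z}
\|z(t)\|_\infty\le C\eps^{5/4}t^{-1/4}.
\end{equation}
This is clear for $t\le t_1$, since $t_1\le C\eps$. By Lemma \ref{obstacle} there is $h=C\sqrt\eps$ such that $z=0$ in $\{x\le-h\}$ for $t\ge t_1$, and $Z^\tr=0$ in $\{x\ge h\}$ for all $t\le\tau$. The H\"older bound then gives \eqref{z} in $\{x\le h\}$.

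In $\{x>h\}$ we have $\PP_\mu z=0$ and $z(0,\cdot)=0$. The function $G_\mu(t)|\cdot-h|^{-1/2}$ is at most $Ct^{-1/4}$ everywhere and at least $ct^{-1/4}$ on $x=h$. Comparing $\pm z$ with $C\eps^{5/4}$ times this function proves \eqref{z}.

Now let $(\tilde u,\tilde v)=w-\Lambda(w_0,\tilde f)$. From \eqref{lin-v}, \eqref{ign}, \eqref{z} and \eqref{K1},
\begin{equation}\label{vtilde}
\|\tilde v(t)\|_\infty\le C\eps^{5/4}t^{-1/4},\qquad[\tilde v(t)]\le C\eps t^{-1/4}.
\end{equation}

\emph{Step 4: the temperature.} Let $\tilde m$ be the flux of $\Lambda(w_0,\tilde f)$. Put $\tilde Z=Z-A\tilde f\delta_R-\tilde m\delta_0$ and $v_0^-=v_0\chi_{\{x<0\}}$. By \eqref{lin-u} and \eqref{lin-v2},
\[
\tilde u(t)=-G_1(t)v_0^-+\int_0^tG_1(t-s)\tilde Z(s)ds,\qquad
\tilde v(t)=G_\mu(t)v_0^--\int_0^tG_\mu(t-s)\tilde Z(s)ds .
\]
We add these formulae and use $G_\mu(t)-G_1(t)=(\mu-1)\int_0^t\Delta G_1(t-s)G_\mu(s)ds$. The integrals converge absolutely by \eqref{K1} and \eqref{K3}, so Fubini's theorem gives
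\[
\tilde u(t)+\tilde v(t)=(\mu-1)\int_0^t\Delta G_1(t-s)\tilde v(s)ds .
\]
By \eqref{K3} and \eqref{vtilde}, the integrand is at most $C\eps^{9/8}(t-s)^{-7/8}s^{-1/4}$. Hence $\|\tilde u(t)\|_\infty\le C\eps^{9/8}t^{-1/4}$.

\emph{Step 5: proof of} (iii) \emph{and} (iv). Taking the trace at $x=R$ in the definition of $\tilde u$, we find
\[
\tilde f=f_0+K*\tilde f+\theta_i^{-1}\tilde u(\cdot,R,\cdot).
\]
Subtracting \eqref{renewal} and iterating gives $\|\tilde f(t)-f(t)\|_\infty\le C\eps^{9/8}t^{-1/4}$. Since
\[
w-\cS(\cdot)w_0=(\tilde u,\tilde v)+\Lambda(0,\tilde f-f),
\]
this and \eqref{Ff} prove (iii).

Finally, $w-\cS(\cdot)w_0$ consists of the terms $G_d(t)v_0^-$ and of Duhamel integrals of $Z$ and of $Af\delta_R+m\delta_0$. All these sources are supported in $\{x\le2R\}$. Their bounds from Step 1 and \eqref{finite}, together with \eqref{K4} for the weight $2\nu$, give $|w(t)-\cS(t)w_0|\le C\eps e^{-2\nu x}$. The geometric mean of this estimate and (iii) yields (iv).
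\end{proof}

\begin{coro}\label{iterate}
For each $T\in\tau\N$ there are $\eps_T,C_T>0$ such that, if $\|u_0\|_\infty\le\eps_0/2$ and $\|u_0\|_*+\|v_0\|_\infty\le\eps\le\eps_T$, then
\begin{align*}
\|w(t)-G(t)w_0\|_\infty&\le C_T\eps,&&0\le t\le2T,\\
d_\ig(t,0)+d_\tr(t,0)&\le C_T\eps,&&\tau\le t\le2T,\\
\|w(T)-\cS(T)w_0\|_\nu&\le C_T\eps^{17/16}.
\end{align*}
\end{coro}

\begin{proof}
The operators $G_d(t)$ are contractions for $\|\cdot\|_\infty$ and $\|\cdot\|_*$. By Theorem \ref{key}(i) and induction on the number of steps, the first estimate holds, and the theorem applies from every initial time in $[0,2T]$ with $C_T\eps$ in place of $\eps$. The second estimate is (ii), applied from time $t-\tau$. The third follows from (iv) and a telescoping sum, since $\cS(t)$ is bounded for $\|\cdot\|_\nu$ by \eqref{finite} and \eqref{K4}.
\end{proof}

\section{Proof of the main result}\label{sect-6}

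\subsection{Study of the dispersion relation}
We begin with the cellular range.

\begin{prop}\label{small}
The numbers in \eqref{Lec} are well defined, and $\Le_c\in(0,1)$ when $\ell>\ell_0$. Condition {\rm(U)} holds for $0<\Le<\Le_c$, and condition {\rm(S)} holds for $\Le_c<\Le\le1$. Moreover, $E(0,\kappa)>0$ for all $\kappa>0$ when $\Le\ge1$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\Le\le1$ and $\kappa\ge0$. The map $\lambda\mapsto a$ is a bijection of $\Pi$ onto the convex set
\[
\big\{\Re X\ge\sqrt{1+4\kappa+(\Im X)^2}\big\},\qquad X=1+2a .
\]
As a function of $a$, $E$ has derivative
\[
2\beta-R(1+X/Y)e^{-R(a+b)} .
\]
Since $\mu\ge1$, we have $|X|\le|Y|$ in $\Pi$. The real part of the derivative is therefore at least $2(\beta-R)>0$. Integrating along segments shows that $E(\cdot,\kappa)$ is injective in $\Pi$ (the Noshiro--Warschawski argument).

Zeros come in conjugate pairs, so there is at most one in $\Pi$, and it is real. On $[0,+\infty)$ the function $E(\cdot,\kappa)$ increases to $+\infty$. Thus there is a positive zero if $E(0,\kappa)<0$, and no zero in $\Pi$ if $E(0,\kappa)>0$. For $\kappa=0$ the only zero is $\lambda=0$.

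\emph{Step 2.} Let $\lambda=0$ and $\kappa>0$, so that $\kappa=a^2+a=b^2+\Le\,b$. Set $B(a)=+\infty$ for $a\ge(2\beta)^{-1}$. Then $E(0,\kappa)$ has the sign of $B(a)-b$. The function $B$ is strictly convex, with $B(0)=0$ and $B'(0)=2\beta/R-1>1$. Hence $B(a)>a$. For $\Le\ge1$ we have $b\le a$, which proves the last assertion.

For $0\le\Le\le1$, the function
\[
b=-\tfrac12\Le+\sqrt{(a+\tfrac12)^2-\tfrac14(1-\Le^2)}
\]
is concave in $a\ge0$ and vanishes at $0$. So $(B(a)-b)/a$ is strictly increasing on $(0,(2\beta)^{-1})$. For $\Le=0$ it runs from $-\infty$ to $+\infty$, which defines $a_0$. For $0<\Le\le1$, it follows that $E(0,\kappa_1)>0$ implies $E(0,\kappa_k)>0$ for all $k\ne0$.

Finally, $E(0,\kappa_1)$ has the sign of $B(a_1)^2+\Le\,B(a_1)-\kappa_1$. If $\ell\le\ell_0$, then $B(a_1)\ge\sqrt{\kappa_1}$ and this sign is positive. If $\ell>\ell_0$, it is the sign of $\Le-\Le_c$. In that case $\Le_c\in(0,1)$, because $a_1<B(a_1)<\sqrt{a_1^2+a_1}$.
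\end{proof}

We turn to $\Le>1$, where nonreal zeros appear.

\begin{lemm}\label{real}
If $\Le\ge13$ and $\beta\le1/6$, then $E(\cdot,0)$ has a positive real zero.
\end{lemm}

\begin{proof}
At $\lambda=2$, $\kappa=0$ we have $a=1$. Also $b>7/4$, because $\frac74+\frac1{13}(\frac74)^2<2$. Hence $E(2,0)\le2\beta-1+(1+\beta)^{-11/4}$. The right-hand side is convex in $\beta$ and vanishes at $0$. It is negative at $\beta=1/6$, since $(7/6)^{11}>(3/2)^4$. Thus $E(2,0)<0$, while $E(\lambda,0)\to+\infty$ as $\lambda\to+\infty$.
\end{proof}

Suppose now that $\Le>1$, $\kappa\ge0$, $\omega>0$ and $E(i\omega,\kappa)=0$. Write
\[
a=p+iq,\qquad b=r+is,\qquad R(a+b)=\eta+i\psi .
\]
All six numbers are positive. Equations \eqref{ab} and $E=0$ read
\begin{gather}
p(1+p)=q^2+\kappa,\qquad r(1+\mu r)=\mu(s^2+\kappa),\qquad \omega=q(1+2p)=s(1+2\mu r),\label{n1}\\
2\beta p=1-e^{-\eta}\cos\psi,\qquad2\beta q=e^{-\eta}\sin\psi.\label{n2}
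\end{gather}
In particular $\sin\psi>0$. Put
\[
\sigma=\frac sq=\frac{1+2p}{1+2\mu r}=\frac{\Re X}{\Re Y},\qquad \rho=\frac{2\beta}Re^\eta .
\]
Since $\psi=Rq(1+\sigma)$, we get from \eqref{n2}
\begin{equation}\label{n3}
1+\sigma=\rho\,\frac\psi{\sin\psi}>\rho>2e^\eta>2 .
\end{equation}
Moreover $\Le\,Y=\sqrt{\Le^2+4\kappa+4i\,\Le\,\omega}$ has larger real part than $X=\sqrt{1+4\kappa+4i\omega}$, and $p<1/\beta$ by \eqref{n2}. Hence
\begin{equation}\label{n4}
\sigma\le\Le,\qquad\sigma\le1+2p<1+2/\beta .
\end{equation}

\begin{lemm}\label{crossing}
Let $\Le>1$, and assume that $E(\cdot,0)$ has no positive real zero. Then, for each $\kappa\ge0$, every zero $i\omega\neq0$ of $E(\cdot,\kappa)$ on the imaginary axis is simple. Its continuation $\lambda(\Le)$ satisfies $\Re\,(d\lambda/d\Le)>0$.
\end{lemm}

\begin{proof}
By conjugation we may take $\omega>0$ and use the notation above.

\emph{Step 1: two bounds.} If $\sigma\ge13$, then \eqref{n4} and Lemma \ref{real} contradict the hypothesis. Hence
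\begin{equation}\label{n5}
\sigma<13 .
\end{equation}
If $\psi>2\pi$, then $\psi/\sin\psi>7$. This is obvious for $\psi>7$, and for $\psi\le7$ it follows from $\sin\psi\le7-2\pi<0.72$. By \eqref{n3} this contradicts \eqref{n5}. Thus $0<\psi<\pi$.

\emph{Step 2: reduction to an inequality.} Let
\[
\alpha_1=\frac{2q}{1+2p},\qquad\alpha_2=\frac{2\mu s}{1+2\mu r},\qquad\alpha_3=2\mu s,\qquad D=\rho e^{i\psi}-1 .
\]
Then $\alpha_2<\alpha_3$ and $\alpha_2/\alpha_1=\mu\sigma^2$. Also $\alpha_2<1$, since $\Re Y^2>0$. We further put
\[
Q=\frac{1+i\alpha_2}{1+i\alpha_1}=\sigma\frac YX,\qquad N=N_1+iN_2=(1+i\alpha_3)Q .
\]
From \eqref{ab} we have $a_\lambda=1/X$, $b_\lambda=1/Y$ and $b_\mu=(\kappa-b^2)/Y$. By \eqref{n1}, $\mu(\kappa-b^2)=b-i\omega=r(1-i\alpha_3)$. Therefore
\[
E_\lambda=\frac{Re^{-R(a+b)}}Y\Big(\frac{DQ}\sigma-1\Big),\qquad
E_\mu=-\frac{Re^{-R(a+b)}}Y\,\frac r\mu\,(1-i\alpha_3).
\]
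It suffices to prove that
\begin{equation}\label{goal}
\Re(DN)<\sigma .
\end{equation}
Indeed, \eqref{goal} says that $(1+i\alpha_3)(DQ/\sigma-1)$ has negative real part. So $E_\lambda\neq0$, and $d\lambda/d\mu=-E_\mu/E_\lambda$ has negative real part. This is the assertion, since $\mu=1/\Le$.

\emph{Step 3: the case $\alpha_2\le\alpha_1$.} Here $|Q|\le1$ and
\[
\Re Q=\frac{1+\alpha_1\alpha_2}{1+\alpha_1^2}\ge|Q|^2 .
\]
Since $\rho>2$, we get
\[
\Re(DQ)\le\rho|Q|-|Q|^2\le\rho-1<\sigma .
\]
As $\Re(DN)=\Re(DQ)-\alpha_3\Im(DQ)$, it remains to show that $\Im(DQ)\ge0$. We first prove that
\begin{equation}\label{psi}
\psi\ge\frac\sigma{1+\sigma}(\alpha_1-\alpha_2).
\end{equation}

Let $P=p/q$. By \eqref{n2}, $\cos\psi+P\sin\psi=e^\eta>1$. Since $\psi<\pi$, it follows that $\cos t+P\sin t\ge1$ on $[0,\psi]$. On this interval the logarithm of this function has second derivative
\[
-\frac{1+P^2}{(\cos t+P\sin t)^2}\ge-(1+P^2).
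\]
Taylor's formula gives $\eta\ge P\psi-\frac12(1+P^2)\psi^2$. Since $\eta/\psi=(p+r)/(q+s)$, this means that
\[
\frac{1+P^2}2\,\psi\ge\frac pq-\frac{p+r}{q(1+\sigma)}=\frac{\sigma p-r}{q(1+\sigma)} .
\]
By \eqref{n1}, $p^2+q^2\le p(1+2p)$, that is, $\frac12(1+P^2)\le p/(q\alpha_1)$. Hence
\[
\psi\ge\frac{\sigma\alpha_1}{1+\sigma}\Big(1-\frac r{\sigma p}\Big).
\]
Using \eqref{n1} and $\sigma>1$, we have
\[
r(1+\mu r)=\mu(\sigma^2q^2+\kappa)\le\mu\sigma^2p(1+p),\qquad
\frac{1+p}{1+\mu r}=\frac{1+\Re X}{1+\Re Y}\le\sigma .
\]
Thus $r/(\sigma p)\le\mu\sigma^2=\alpha_2/\alpha_1$, and \eqref{psi} follows.

Now
\[
(1+\alpha_1^2)\Im(DQ)=(1+\alpha_1\alpha_2)\rho\sin\psi-(\alpha_1-\alpha_2)(\rho\cos\psi-1).
\]
This is positive if $\rho\cos\psi\le1$. Otherwise $\psi<\pi/2$, and $\rho<1+\sigma$ gives $\rho\cos\psi-1\le\frac\sigma{1+\sigma}\rho\cos\psi$. By \eqref{psi}, the subtracted term is at most $\rho\psi\cos\psi\le\rho\sin\psi$. So $\Im(DQ)\ge0$.

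\emph{Step 4: the case $\alpha_2>\alpha_1$.} Now $0<\alpha_1<\alpha_2<\min\{1,\alpha_3\}$. Hence $0<\arg N<3\pi/4$, and
\[
N_1=1-\frac{(\alpha_2-\alpha_1)(\alpha_3-\alpha_1)}{1+\alpha_1^2}\in(1-\alpha_3,1).
\]
We have $\Re(DN)=N_1(\rho\cos\psi-1)-N_2\rho\sin\psi$. If $N_1\ge0$, this is at most $\rho-1<\sigma$.

Let $N_1<0$, so that $N_2>|N_1|$, and suppose that \eqref{goal} fails. Then
\begin{equation}\label{fail}
\sigma\le|N_1|\big(1-\rho(\cos\psi+\sin\psi)\big).
\end{equation}
In particular $\cos\psi+\sin\psi<1/2$. This forces $\psi>1.99$, and so $\psi/\sin\psi>2.1$. By \eqref{n3}, $\sigma>2\rho-1>1+\rho$. The bracket in \eqref{fail} is at most $1+\rho$, so $|N_1|>1$. Therefore $\alpha_3>2$, that is, $1/\mu<s$.

By \eqref{n1}, $r^2+rs\ge r^2+r/\mu\ge s^2$, whence $r\ge0.618\,s$. Since $\cos\psi<0$, \eqref{n2} gives $p>q$. Thus $\eta>0.618\,\psi>1.22$ and $\rho>2e^{1.22}>6.7$. Now \eqref{n3} yields $1+\sigma>6.7\times2.1>14$, which contradicts \eqref{n5}.
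\end{proof}

\begin{prop}\label{large}
There is $\Le^*\in(1,+\infty]$ such that {\rm(S)} holds for $1\le\Le<\Le^*$ and {\rm(U)} holds for $\Le>\Le^*$. It has the properties listed in part {\rm(C)} of the Main Theorem.
\end{prop}

\begin{proof}
Let $\mathcal U$ be the set of $\Le\ge1$ for which (U) holds. It is open, and $1\notin\mathcal U$ by Proposition \ref{small}.

Take $L\ge1$ with $L\notin\mathcal U$, and consider the finitely many zeros in $\Pi$ for $\Le=L$. The zero $(\lambda,k)=(0,0)$ is simple and does not move with $\Le$. By Proposition \ref{small}, every other zero has the form $i\omega\neq0$, and there is none if $L=1$. Lemma \ref{crossing} applies to each of them. The zeros in $\Pi$ are bounded uniformly in $\Le$, so Rouch\'e's theorem gives three facts:
\begin{enumerate}[\rm (a)]
\item a left neighborhood of $L$ does not meet $\mathcal U$;
\item if there is a zero $i\omega\ne0$, then all $\Le>L$ close to $L$ belong to $\mathcal U$;
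\item if there is none, then a full neighborhood of $L$ does not meet $\mathcal U$.
\end{enumerate}
By (a), no component of $\mathcal U$ has a finite right endpoint. Hence $\mathcal U=(\Le^*,+\infty)$ for some $\Le^*\le+\infty$, and $\Le^*>1$ by (c). By (b), condition (S) holds for $1\le\Le<\Le^*$. By (c), there is a zero $i\omega\neq0$ at $\Le=\Le^*$ whenever $\Le^*$ is finite.

At such a zero, \eqref{n3}, \eqref{n4} and the inequality $e^{t-1}\ge t$ with $t=R(1+p)$ give
\[
2(1+p)\ge1+\sigma>\frac{2\beta}Re^{Rp}\ge2\beta e^{1-R}(1+p).
\]
Thus $1-e^{-R}<1/e$, that is, $R<1-\log(e-1)$. Since $\theta_i$ is a decreasing function of $R$, this means that $\theta_i>\big(e-e\log(e-1)\big)^{-1}>0.8$.

If $\theta_i\ge0.93>(7\log\frac76)^{-1}$, then $\beta<1/6$, and $13\in\mathcal U$ by Lemma \ref{real}.

Finally, fix $\Le>1$. As $R\to0$, $E(2,0)/R$ tends to $a-b<0$, where $a=1$ and $\mu b^2+b=2$. So $\Le\in\mathcal U$ for $\theta_i$ close to $1$, whatever $\ell$ is.
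\end{proof}

By Propositions \ref{small} and \ref{large}, it remains to prove that (S) implies the conclusion of part (A), and that (U) implies the conclusion of part (B).

\subsection{Stability}
Assume (S). Let $w_0=U(0)-U^{(0)}$ and $\eps=\|w_0\|_\infty$. We re-center the flame at the times $t_n=nT$, where $T\in\tau\N$ is fixed below, and we keep track separately of the free evolution of $w_0$.

\emph{Step 1: the iteration.} Starting from $\xi_0=0$, we define
\begin{gather*}
w^n=(u^n,v^n)=U(t_n,\cdot+\xi_n)-U^{(0)},\qquad e^n=(G(t_n)w_0)(\cdot+\xi_n),\\
r_n=\|w^n-e^n\|_\nu,\qquad \xi_{n+1}=\xi_n+\Xi(w^n-e^n),
\end{gather*}
where the shifts act on $x$. Put $s_0=\eps$, $s_n=\|e^n\|_*\le\eps$ for $n\ge1$, and $\eps_n=r_n+s_n$. Note that $r_0=0$ and $\|w^n\|_*\le\eps_n$. We show by induction that, for a suitable $C_1$ and small $\eps$,
\begin{equation}\label{ind}
r_n\le2C_1\eps,\qquad\|u^n\|_\infty\le\eps_0/2,\qquad v^n=0\ \text{ in }\{x\le-1\}\ \text{ if }n\ge1 .
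\end{equation}

Suppose that \eqref{ind} holds up to the index $n$. Then $\|u^n\|_*+\|v^n\|_\infty\le C\eps_n$, so Corollary \ref{iterate} applies to $U(t_n+\cdot,\cdot+\xi_n)$. It gives
\begin{align}
\|U(t,\cdot+\xi_n)-U^{(0)}\|_*&\le C_T\eps_n,&&t_n\le t\le t_{n+1},\label{loc}\\
d_\ig(t,\xi_n)+d_\tr(t,\xi_n)&\le C_T\eps_n,&&t_n+\tau\le t\le t_{n+2}.\label{int}
\end{align}
Write $\Xi_n=\xi_{n+1}-\xi_n$, so that $|\Xi_n|\le Cr_n$, and split
\[
\cS(T)w^n=\cS(T)(w^n-e^n)+(\cS(T)-G(T))e^n+G(T)e^n .
\]
Corollary \ref{iterate}, Proposition \ref{linear}(i) and \eqref{finite} give
\[
\|U(t_{n+1},\cdot+\xi_n)-U^{(0)}+\Xi_nU_x^{(0)}-G(T)e^n\|_\nu\le Ce^{-\gamma T}r_n+C_Ts_n+C_T\eps_n^{17/16}.
\]
By \eqref{wave}, $\|U^{(0)}(\cdot-\Xi_n)-U^{(0)}+\Xi_nU_x^{(0)}\|_\nu\le C\Xi_n^2$. A translation by $\Xi_n$ changes the norm $\|\cdot\|_\nu$ by a factor at most $2$. We fix $T$ so that $2Ce^{-\gamma T}\le1/4$, and from now on we omit the dependence on $T$. For small $\eps$ we obtain
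\begin{equation}\label{rec}
r_{n+1}\le\tfrac12r_n+C_1s_n .
\end{equation}
This proves the first property in \eqref{ind} for $n+1$. The third follows from \eqref{int}.

For the second, let $M_j=\sup_{x\le\xi_j-1}|\Theta(t_j,\cdot)-1|$. Corollary \ref{iterate} gives $\|w(t)\|_\infty\le C\eps$ on $[0,T]$, so $M_1\le C\eps$. Let $1\le j\le n$. By \eqref{int} with the index $j-1$, we have $W=0$ in $[t_j,t_{j+1}]\times\{x\le\xi_j-1\}$. By \eqref{loc}, $|\Theta-1|\le C\eps_j$ for $\xi_j-1\le x\le\xi_j$. The maximum principle yields
\begin{equation}\label{wake}
\sup_{x\le\xi_j}|\Theta(t,\cdot)-1|\le\max\{M_j,C\eps_j\},\qquad t_j\le t\le t_{j+1}.
\end{equation}
Hence $M_{j+1}\le\max\{M_j,C\eps_j\}$, and $M_{n+1}\le C\eps$ with $C$ independent of $n$. Together with $\|w^{n+1}\|_*\le C\eps$, this gives $\|u^{n+1}\|_\infty\le C\eps\le\eps_0/2$. The induction is complete.

Let $\xi(t)$ be the piecewise linear function with $\xi(t_n)=\xi_n$. Then $|\xi'|\le C\eps$, and \eqref{main-est} follows from \eqref{loc}, \eqref{int} and \eqref{wake}.

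\emph{Step 2: convergence.} For small $\eps$ we have $|\xi_n|\le t_n/8$. The value $(G(t)w_0)(x,y)$ is an average of $w_0$ against a Gaussian centered at $x+t$, of variance $O(t)$. Treating $x\le-t_n/4$ and $x\ge-t_n/4$ separately, we get
\[
s_n\le\sup_{x\ge t_n/2}|w_0|+C\eps e^{-ct_n}.
\]
If $w_0$ decays exponentially as $x\to+\infty$, then $\eps_n$ decays exponentially by \eqref{rec}. So does $|\xi_{n+1}-\xi_n|$. The last assertion of (A) then follows from \eqref{loc} and \eqref{int}.

Suppose finally that $w_0$ vanishes as $|x|\to+\infty$. Then $\eps_n\to0$. By \eqref{loc} and \eqref{int}, only the temperature behind the flame remains to be considered. We claim that each $u^n$ vanishes as $|x|\to+\infty$. At $+\infty$ this follows from $r_n<+\infty$. At $-\infty$, since $\Phi\ge0$,
\[
0\le\int_0^tG_\mu(t-s)W(s)ds\le G_\mu(t)\Phi(0)\to0 .
\]
Thus the translates $W(\cdot,\cdot+x_0,\cdot)$ tend to $0$ in $L^1_{\rm loc}$ as $x_0\to-\infty$. They are uniformly bounded, so $\int_0^tG_1(t-s)W(s)ds\to0$ as well, and the claim follows.

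Fix $n\ge1$ and repeat the argument for \eqref{wake} with the functions $\pm(\Theta-1)-G_1(t-t_n)|u^n(\cdot-\xi_n)|$. For $j\ge n$ and $t\in[t_j,t_{j+1}]$ we obtain
\[
\sup_{x\le\xi_j}|\Theta(t,\cdot)-1|\le\big\|G_1(t-t_n)|u^n|\big\|_\infty+C\sup_{i\ge n}\eps_i .
\]
The first term tends to $0$ as $t\to+\infty$, because $u^n$ vanishes at infinity. Letting $n\to+\infty$ completes the proof of (A). \qed

\subsection{Instability}
Assume (U). Take $w^\sharp$, $f^\sharp$, $\Omega$, $L$ and $\phi_j$ from Lemma \ref{growth}, with the number $\tau$ of Theorem \ref{key}. Let $U(0)=U^{(0)}+\eps w^\sharp$. For a small $\varrho>0$, to be fixed independently of $\eps$, define $T_\eps$ by $\eps\Omega(T_\eps)=\varrho$. Then $T_\eps\to+\infty$ as $\eps\to0$, and $T_\eps\le C|\log\eps|$. The constants below do not depend on $\varrho$ or $\eps$.

\emph{Step 1: approximation up to time $T_\eps$.} Given $t\in[\tau,T_\eps]$, divide $[0,t]$ into equal steps of length $\tau'\in[\tau/2,\tau]$. Put $t_j=j\tau'$ and $\eps_j=\eps\Omega(t_j)\le\varrho$. Let $C_0$ be such that $\|\cS(s)w^\sharp\|_\infty\le C_0\Omega(s)$ for all $s$.

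Suppose that $\|w(t_i)\|_\infty\le2C_0\eps_i$ for $i<j$. By Theorem \ref{key}(iii), the errors $w(t_{i+1})-\cS(\tau')w(t_i)$ are at most $C\eps_i^{9/8}$. We apply Proposition \ref{linear}(ii) with $\gamma=\frac{17}{16}\lambda_*$ and use $\eps_i\le\eps_je^{-\lambda_*(t_j-t_i)}$. This gives
\begin{equation}\label{approx}
\|w(t_j)-\eps\cS(t_j)w^\sharp\|_\infty\le C\sum_{i<j}e^{\gamma(t_j-t_i)}\eps_i^{9/8}\le C\eps_j^{9/8}.
\end{equation}
For small $\varrho$ it follows that $\|w(t_j)\|_\infty\le2C_0\eps_j$. By induction, \eqref{approx} holds up to $t_j=t$.

Theorem \ref{key}(ii)--(iii), \eqref{finite} and \eqref{approx} also give, for $t_j<s\le t_{j+1}\le t$,
\begin{equation}\label{approxF}
d_\ig(s,0)\le C\eps_j,\qquad\|F(s)-\eps f^\sharp(s)\|_\infty\le C\eps_j^{9/8}(s-t_j)^{-1/4}.
\end{equation}

\emph{Step 2: the three lower bounds.} By Lemma \ref{growth}, for small $\eps$ and each $j=1,2,3$ there is a time $t^{(j)}\in[T_\eps-\tau-L,T_\eps-\tau]$ with $\eps|\phi_j(t^{(j)})|\ge c\varrho$.

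At $t=t^{(1)}$, estimate \eqref{approxF} gives
\[
d_\ig(t,0)\ge|F(t,0)|\ge c\varrho-C\varrho^{9/8}.
\]

Let $t=t^{(2)}$, and suppose that $d:=\|U(t)-U^{(0)}(\cdot-\xi)\|_\infty\le\eps_0/2$ for some $\xi$. Theorem \ref{key}(i), applied to the translated solution, gives $\|U(t+\tau)-U(t)\|_\infty\le Cd$. On the other hand, by \eqref{approx},
\[
|\Theta(t+\tau,R,0)-\Theta(t,R,0)|\ge\theta_i\eps|\phi_2(t)|-C\varrho^{9/8}.
\]
Hence $d\ge c\varrho-C\varrho^{9/8}$.

Finally, let $t=t^{(3)}$ and $h=\sup_{s\le t}d_\tr(s,0)$. Since $v(0,\cdot)=0$,
\[
-v(t)=\int_0^tG_\mu(t-s)Z^\ig(s)ds+\int_0^tG_\mu(t-s)Z^\tr(s)ds .
\]
We evaluate this identity at $(x,y)=(0,0)$. The left-hand side is $O(\varrho^{9/8})$ by \eqref{approx}, because the second component of $\cS(t)w^\sharp$ vanishes at $x=0$. The last integral is at most $2Ah$ in absolute value, because $|Z^\tr|\le A\chi_{\{|x|\le h\}}$ and $\int_0^{+\infty}g_\mu(s,x)\,ds\le1$.

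The function $g_\mu(s,-x')$ and its $x'$-derivative are bounded for $s>0$ and $x'\ge R/2$. By \eqref{approxF}, the first integral therefore differs from $\eps\phi_3(t)$ by at most
\[
C\sum_j\big(\eps_j^2+\eps_j^{9/8}\big)\le C\varrho^{9/8}.
\]
Thus $h\ge c\varrho-C\varrho^{9/8}$.

Fixing $\varrho$ small enough makes all three lower bounds positive and independent of $\eps$. This proves (B) and completes the proof of the Main Theorem. \qed

\end{document}
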